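\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}[1]{{}^{t}#1}
\newcommand{\heading}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newenvironment{stmt}[1]{\par\bigskip\noindent\textbf{#1}.$-$\itshape}{\par\bigskip}
\newenvironment{pf}{\par\noindent\textit{Proof}.$-$}{\hfill$\square$\par\bigskip}
\begin{document}

\begin{center}
\textbf{LOCAL RINGS WHOSE CONORMAL MODULE\\ HAS A FREE SUMMAND}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{Introduction}

Let $R=T/I$ be a complete local ring, where $(T,\m)$ is regular and $I\subset\m^{2}$. An \textit{embedded deformation} of $R$ is a Noetherian local ring $Q$ with an isomorphism $R\simeq Q/(h)$, where $h\in\m_{Q}^{2}$ is a non-zero-divisor. When $Q=T/J$, the surjection $I\to I/J\simeq R$ splits off a free summand of the conormal module $I/I^{2}$. Does such a summand, in turn, force an embedded deformation to exist?

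This is the conormal form of Avramov's embedded deformation problem ([A]). The latter asks the same question for a non-zero central element of degree 2 in the homotopy Lie algebra of $R$, and Iyengar proved that a free summand of $I/I^{2}$ provides such an element ([I]). The three conditions are equivalent when the \textit{codepth} $\dim T-\operatorname{depth}R$ is at most 3 ([A]), and for monomial ideals, by a theorem of Briggs, Grifo and Pollitz ([B-G-P]). An example of Dupont shows that a central element alone is not enough (see [B-G-P]). In projective geometry the analogous question concerns the splitting of the normal sequence. It has a positive answer for smooth curves on smooth complete intersection surfaces (see [E-G-P-S]), and for arithmetically Cohen--Macaulay subvarieties of codimension 2 in a smooth hypersurface ([M-R-R]). To our knowledge the conormal form of the problem has remained open. We answer it in the negative, in the smallest possible codepth and embedding dimension:

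\begin{stmt}{Theorem 1}
Let $k$ be an infinite field, $S=k[X_{0},\ldots,X_{n}]$ with $n\ge3$, and $F\in S$ a non-zero form of degree $d\ge2$. There are forms $G_{0},\ldots,G_{n}$ of one degree $e>d$ such that the ideal $I=(F,G_{0},\ldots,G_{n})$ and the ring $R=S/I$ have the following properties.
\begin{enumerate}
\item[\rm(i)] The class of $F$ generates a free direct summand of $I/I^{2}$.
\item[\rm(ii)] The completion of $R$ at the origin has codepth $4$ and has no embedded deformation.
\end{enumerate}
If $k$ has characteristic zero, $n=4$ and the hypersurface $F=0$ is smooth, one can take for $R$ the homogeneous coordinate ring of a smooth connected curve in $\PP^{4}$.
\end{stmt}

For $n=3$ and $d=2$, the ideal is generated by a quadric and four sextics. By Iyengar's theorem, Avramov's problem therefore also has a negative answer in codepth 4, even for standard graded domains with an isolated singularity.

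Let $f\in\m$ be non-zero, and put $T_{j}=T/(f^{j})$ and $T_{\infty}=T$. All modules are finitely generated. A $T_{1}$-module $M$ \textit{lifts} to $T_{j}$ if there is a $T_{j}$-module $M'$ with $M'\otimes T_{1}\simeq M$ and $\operatorname{Tor}_{i}^{T_{j}}(M',T_{1})=0$ for $i>0$. It is \textit{weakly liftable} if it is a direct summand of a module that lifts to $T$; by Auslander, Ding and Solberg, this happens exactly when $M$ lifts to $T_{2}$ ([A-D-S]). Modules of finite projective dimension that do not lift were found by Peskine and Szpiro, Hochster and Jorgensen ([P-S], [H], [J]). Dao studied the obstructions to weak lifting, leaving open whether a weakly liftable module lifts when $T$ is regular (see the questions in [D], \S6). It turns out that no fixed finite order of lifting suffices, whatever the singular hypersurface, as soon as $\dim T\ge3$.

\begin{stmt}{Theorem 2}
Let $(T,\m)$ be a regular local ring, $f$ a non-zero element of $\m^{2}$, and $r\ge2$ an integer.
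\begin{enumerate}
\item[\rm(i)] If $\dim T\ge3$, there is a $T_{1}$-module of projective dimension $2$ which lifts to $T_{r}$, but neither to $T_{r+1}$ nor to $T$.
\item[\rm(ii)] If $\dim T\ge4$ and the residue field is infinite, there is a cyclic $T_{1}$-module of projective dimension $3$ with the same property.
\end{enumerate}
\end{stmt}

The bounds on the dimension and the projective dimension are optimal (see the final remark). Both theorems come from a relation modulo $f^{r}$ between the columns of a matrix of linear forms. The obstruction to lifting this relation is visible on initial forms, so that changing the matrix by multiples of $f$ cannot remove it.

\heading{Proof of the theorems}

\begin{stmt}{Lemma 1 {\rm(see [B-E1], [A-D-S])}}
Let $L$ be a minimal free resolution of a $T_{1}$-module $M$, and $2\le j\le\infty$. Then $M$ lifts to $T_{j}$ if and only if there is a complex $L'$ of free $T_{j}$-modules with $L'\otimes T_{1}=L$. In that case $H_{0}(L')$ is a lifting of $M$.
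\end{stmt}
\begin{pf}
A minimal free resolution of a lifting reduces modulo $f$ to a minimal free resolution of $M$. After a change of bases this reduction is $L$. Conversely, a complex $L'$ as in the statement is acyclic. For finite $j$ this is because the subcomplexes $f^{i}L'$ filter it with quotients isomorphic to $L$; for $j=\infty$ it follows from Nakayama's lemma. The Tor modules of $H_{0}(L')$ with $T_{1}$ are then the homology modules of $L$.
\end{pf}

We shall use the Buchsbaum--Eisenbud criterion in the following form ([B-H], 1.4.13). Let $0\to L_{p}\to\cdots\to L_{0}$ be a complex of free modules over a Noetherian ring, with differentials $\partial_{i}$, and put $r_{i}=\sum_{j\ge i}(-1)^{j-i}\operatorname{rk}L_{j}$. \textit{The complex is acyclic if, for $1\le i\le p$, the ideal $I_{r_{i}}(\partial_{i})$ of minors of size $r_{i}$ has grade at least $i$.}

Let $k$ be a field and $S=k[X_{0},\ldots,X_{n}]$, with $n\ge2$. For $t\ge1$ consider the map
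$$\Phi_{t}:S^{t+n}\longrightarrow S^{t},\qquad
(y_{0},\ldots,y_{t+n-1})\longmapsto\Big(\sum_{i=0}^{n}X_{i}\,y_{i+j}\Big)_{0\le j<t}.$$
Any $t+1$ columns of a matrix with $t$ rows satisfy a linear relation whose coefficients are signed maximal minors. We call these relations the \textit{Cramer vectors} of the matrix. They generate its kernel wherever a maximal minor is invertible.

\begin{stmt}{Lemma 2}
\begin{enumerate}
\item[\rm(i)] The matrix $\Phi_{t}$ has rank $t$ at every point of $\PP^{n}$, and its kernel is generated by its Cramer vectors. In particular $\Phi_{t}$ is injective on $S_{j}^{t+n}$ for $j<t$.
\item[\rm(ii)] $\Phi_{t}(S_{j}^{t+n})=S_{j+1}^{t}$ for $j\ge t-1$.
\item[\rm(iii)] If $t\ge2$ and $G$ is a non-zero form of degree $t-1$, there is $\varepsilon\in k^{t}$ such that $G\varepsilon$ is not in the image of $\Phi_{t}$.
\end{enumerate}
\end{stmt}
\begin{pf}
(i) At a point of $\PP^{n}$, the transpose of $\Phi_{t}$ is multiplication by the non-zero polynomial $\sum X_{i}u^{i}$ on polynomials in $u$ of degree $<t$, which is injective. The ideal $I_{t}(\Phi_{t})$ thus has the largest possible grade, namely $(t+n)-t+1$. Under this hypothesis the Buchsbaum--Rim complex is acyclic ([B-R]), so the Cramer vectors generate the kernel. Their entries have degree $t$.

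(ii) The map $S_{t-1}^{t+n}\to S_{t}^{t}$ is injective by (i). It is bijective because $(t+n)\binom{t+n-1}{n}=t\binom{t+n}{n}$. Surjectivity in higher degrees follows.

(iii) This is a special case of the description of annihilators in [B-E3]; here is a direct argument. Suppose that the image contains $G\cdot k^{t}$. We may extend scalars and assume $k$ infinite. For $\lambda\in k$, choose $y\in S_{t-2}^{t+n}$ with $\Phi_{t}y=G\cdot(1,\lambda,\ldots,\lambda^{t-1})$. The vector $(y_{j+1}-\lambda y_{j})_{j}$ has degree $t-2$ and is killed by $\Phi_{t-1}$, so it is zero by (i). Hence $y_{j}=\lambda^{j}y_{0}$ and $G=y_{0}\sum\lambda^{i}X_{i}$. Then $G$ is divisible by infinitely many pairwise non-proportional linear forms, which is absurd.
\end{pf}

From now on $(T,\m)$ is a regular local ring of dimension $n+1\ge3$ with residue field $k$. We identify $\gr T$ with $S$, and choose $x_{i}\in\m$ with class $X_{i}$. The \textit{order} of a non-zero vector $v\in T^{q}$ is the largest $j$ such that $v\in\m^{j}T^{q}$, and its \textit{initial form} is its class in $S_{j}^{q}$. Let $f\in\m^{2}$ be non-zero, of order $d$ and initial form $F$. We fix $r\ge2$ and put
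$$s=(r-1)d+1,\qquad b=rd-1,\qquad e=nb-s,\qquad\Phi=\Phi_{s}.$$
Note that $b\ge s$, since $d\ge2$. The form $F^{r-1}$ has degree $s-1$, so by Lemma 2 we can fix $\varepsilon\in k^{s}$ with
\begin{equation}\label{eps}
F^{r-1}\varepsilon\notin\operatorname{Im}\Phi .
\end{equation}

\begin{stmt}{Proposition 1}
Let $\varphi:T^{s+n}\to T^{s}$ be any matrix with entries in $\m$ whose class modulo $\m^{2}$ is $\Phi$.
\begin{enumerate}
\item[\rm(i)] $\varphi(\m^{j}T^{s+n})=\m^{j+1}T^{s}$ for $j\ge s-1$.
\item[\rm(ii)] Let $\sigma\in\m^{b}T^{s+n}$ be a vector whose class $\Sigma\in S_{b}^{s+n}$ satisfies $\Phi\Sigma=F^{r}\varepsilon$. Then $\varphi\sigma'\notin f^{r+1}T^{s}$ for every vector $\sigma'$ congruent to $\sigma$ modulo $f$.
\end{enumerate}
\end{stmt}
\begin{pf}
Assertion (i) follows from Lemma 2 (ii) and Nakayama's lemma.

For (ii), suppose that $\varphi(\sigma+fy)=f^{r+1}w$. Then $\varphi\sigma=fv$, with $v=f^{r}w-\varphi y$. The initial form of $\varphi\sigma$ is $F^{r}\varepsilon$. As $S$ is a domain, $v$ has order $s-1$ and initial form $F^{r-1}\varepsilon$. On the other hand $f^{r}\in\m^{s}$, so (i) shows that $v=\varphi z$ for some vector $z$. The order of $z$ is at most $s-2$. By Lemma 2 (i), $\Phi$ does not kill the initial form of $z$, and therefore maps it to the initial form of $v$. This contradicts (\ref{eps}).
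\end{pf}

\begin{stmt}{Corollary 1}
Let $\varphi$ and $\sigma$ be as in Proposition 1, and let $\psi:T^{q}\to T^{s+n}$ be a matrix with first column $\sigma$. Let $M$ be a $T_{1}$-module with a minimal free resolution in which
$$T_{1}^{s}\xrightarrow{\ \tr{\varphi}\ }T_{1}^{s+n}\xrightarrow{\ \tr{\psi}\ }T_{1}^{q}$$
are two consecutive differentials. Then $M$ lifts neither to $T_{r+1}$ nor to $T$.
\end{stmt}
\begin{pf}
By Lemma 1, a lifting would give matrices $\varphi'$ and $\psi'$, congruent to $\varphi$ and $\psi$ modulo $f$, with $\varphi'\psi'\equiv0$ modulo $f^{r+1}$. Since $f\in\m^{2}$, the class of $\varphi'$ modulo $\m^{2}$ is still $\Phi$. This contradicts Proposition 1 (ii), applied to $\varphi'$ and to the first column of $\psi'$.
\end{pf}

We now construct resolutions to which this corollary applies. Let $\varphi$ be obtained from $\Phi$ by substituting $x_{i}$ for $X_{i}$. As $f^{r}\in\m^{b+1}$, Proposition 1 (i) provides $\sigma\in\m^{b}T^{s+n}$ with
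\begin{equation}\label{sigma}
\varphi\sigma=f^{r}\tilde\varepsilon,
\end{equation}
where $\tilde\varepsilon\in T^{s}$ lifts $\varepsilon$. Its class $\Sigma\in S_{b}^{s+n}$ satisfies $\Phi\Sigma=F^{r}\varepsilon$. Let $Y\subset\PP^{n}$ be the hypersurface $F=0$, and let $W$ be the kernel of $\Phi$ in $S_{b}^{s+n}$.

\begin{stmt}{Lemma 3}
Assume that $k$ is infinite and $n\ge3$. Let $(W_{0},\ldots,W_{n})$ be a general element of $W^{n+1}$, and $\Psi$ the matrix with columns $\Sigma+W_{0},W_{1},\ldots,W_{n}$. The subscheme $Z\subset Y$ defined by $I_{n}(\Psi)$ has codimension at least $2$ in $Y$. If $k$ has characteristic zero, $n=4$ and $Y$ is smooth, then $Z$ is empty or a smooth curve.
\end{stmt}
\begin{pf}
Let $K$ be the kernel of $\Phi:\OO_{\PP^{n}}^{s+n}\to\OO_{\PP^{n}}(1)^{s}$. It is a subbundle of rank $n$. The space $W$ generates $K(b)$, because it contains the products of the Cramer vectors with the forms of degree $b-s\ge0$. Moreover $\Sigma$ is a section of $K(b)_{|Y}$. Evaluating the columns of $\Psi$ thus defines a morphism from $Y\times W^{n+1}$ to the total space of $\mathcal{H}om(\OO_{Y}^{n+1},K(b)_{|Y})$. It is affine linear and surjective over each point of $Y$, hence smooth.

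Among matrices of size $n\times(n+1)$, the scheme defined by the maximal minors has codimension 2, and it is smooth outside a subset of codimension 6. The first assertion follows by counting dimensions, and the second by generic smoothness.
\end{pf}

Under the hypotheses of Lemma 3, fix such a matrix $\Psi$. Each $W_{i}$ is a combination of the Cramer vectors of $\Phi$, so it is the class of a vector $w_{i}\in\m^{b}T^{s+n}$ with $\varphi w_{i}=0$. Let $\psi$ be the matrix with columns
$$\psi_{0}=\sigma+w_{0},\quad\psi_{1}=w_{1},\quad\ldots,\quad\psi_{n}=w_{n}.$$
We complete the pair $(\varphi,\psi)$ to the resolution of a cyclic module by the method of Buchsbaum--Eisenbud and Bruns ([B-E2], [B]).

\begin{stmt}{Proposition 2}
Assume that $k$ is infinite and $n\ge3$. There are $g_{0},\ldots,g_{n}\in\m$, generating an ideal of grade at least $2$ in $T_{1}$, such that
\begin{equation}\label{res}
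0\longrightarrow T_{r}^{s}\xrightarrow{\ \tr{\varphi}\ }T_{r}^{s+n}
\xrightarrow{\ \tr{\psi}\ }T_{r}^{n+1}\xrightarrow{(g_{0},\ldots,g_{n})}T_{r}
\end{equation}
is a complex whose reduction modulo $f$ is a minimal free resolution of $T/(f,g_{0},\ldots,g_{n})$ over $T_{1}$.
\end{stmt}
\begin{pf}
Let $U$ be the punctured spectrum of $T_{r}$. We have $H^{0}(U,\OO_{U})=T_{r}$, since $T_{r}$ has depth $n\ge2$. On $U$ the map $\varphi$ is surjective, by Proposition 1 (i). Its kernel $E$ is a subbundle of rank $n$, and the vector of signed maximal minors of $\varphi$ trivializes $\det E\subset\bigwedge^{n}\OO_{U}^{s+n}$. By (\ref{sigma}), the $\psi_{i}$ are sections of $E$. Choose $g_{i}\in T$ representing
$$(-1)^{i}\,\psi_{0}\wedge\cdots\wedge\widehat{\psi_{i}}\wedge\cdots\wedge\psi_{n}\in H^{0}(U,\det E)=T_{r}.$$
Cramer's rule gives $\sum g_{i}\psi_{i}=0$ on $U$, hence over $T_{r}$. Thus (\ref{res}) is a complex. The $g_{i}$ and $I_{n}(\psi)$ generate the same ideal sheaf on $U$.

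One of the maximal minors of $\varphi$ is $x_{0}^{s}$. Therefore $g_{i}x_{0}^{s}$ lies in $I_{n}(\psi)+(f^{r})\subset\m^{s+1}$, which shows that $g_{i}\in\m$. So all the entries in (\ref{res}) belong to $\m$.

The ring $T_{1}$ is Cohen--Macaulay of dimension $n$, and $I_{s}(\varphi)$ has grade $n\ge3$ in it. Passing to initial forms and using Lemma 3, we get
$$\dim T/(f,I_{n}(\psi))\le\dim S/(F,I_{n}(\Psi))\le n-2 .$$
Hence $I_{n}(\psi)$ and $(g_{0},\ldots,g_{n})$ have grade at least 2 in $T_{1}$. The reduction of (\ref{res}) is acyclic by the Buchsbaum--Eisenbud criterion.
\end{pf}

\noindent\textit{Proof of Theorem 2}.$-$(i) Let $\chi:T^{q}\to T^{s+n}$ be the matrix whose columns are $\sigma$, followed by the Cramer vectors of $\varphi$. Its entries are in $\m$, and by (\ref{sigma})
$$0\longrightarrow T_{r}^{s}\xrightarrow{\ \tr{\varphi}\ }T_{r}^{s+n}\xrightarrow{\ \tr{\chi}\ }T_{r}^{q}$$
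is a complex. On the punctured spectrum, $\varphi$ is surjective and its Cramer vectors generate its kernel. So $I_{s}(\varphi)$ and $I_{n}(\chi)$ have grade $n\ge2$ in $T_{1}$, and the reduction of the complex modulo $f$ is the minimal free resolution of a module of projective dimension 2. This module lifts to $T_{r}$ by Lemma 1. It lifts neither to $T_{r+1}$ nor to $T$, by Corollary 1.

(ii) The same two results apply to the cyclic module of Proposition 2.\hfill$\square$\par\bigskip

We turn to the situation of Theorem 1. Take for $T$ the localization of $S$ at the origin, with $x_{i}=X_{i}$, $f=F$ and $r=2$. All the choices above can be made homogeneous, so that $\varphi=\Phi$ and $\psi=\Psi$. The $g_{i}$ are then represented by forms $G_{i}$ of degree $e=nb-s$. Since $n\ge3$ and $b\ge s>d$, we have $e\ge2b$; in particular $e>b$ and $e>d$. Put
$$I=(F,G_{0},\ldots,G_{n}),\qquad R=S/I,\qquad A=S/(F).$$
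Proposition 2 gives a graded free resolution
\begin{equation}\label{gres}
0\to A(-e-b-1)^{s}\xrightarrow{\,\tr{\Phi}\,}A(-e-b)^{s+n}\xrightarrow{\,\tr{\Psi}\,}A(-e)^{n+1}\to A\to R\to0 .
\end{equation}
An embedded deformation need not be graded, nor even contain a field. We reach all of them through the following standard fact.

\begin{stmt}{Lemma 4}
Let $(B,\mathfrak{n})$ be a Noetherian local ring and $M$ a $B$-module, both with their $\mathfrak{n}$-adic filtrations. Every graded free resolution of $\gr M$ over $\gr B$ is the graded complex associated with a free resolution of $M$, whose terms carry direct sums of shifted $\mathfrak{n}$-adic filtrations.
\end{stmt}
\begin{pf}
Let $N$ be a module with an $\mathfrak{n}$-stable filtration. Lifting homogeneous generators of $\gr N$ gives a filtered map $u:L\to N$, with $L$ free and $\gr u$ surjective. By stability and Nakayama's lemma, $u$ is surjective on each step of the filtration. Hence $\gr(\ker u)=\ker(\gr u)$ for the induced filtration on $\ker u$, which is stable by the Artin--Rees lemma. One starts with $N=M$ and iterates.
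\end{pf}

\begin{stmt}{Proposition 3}
A Noetherian local ring $R'$ whose associated graded ring is $R$ has no embedded deformation.
\end{stmt}
\begin{pf}
Suppose that $R'=Q/(h)$, where $h\in\m_{Q}^{2}$ is a non-zero-divisor. We may assume $Q$ complete. By Cohen's theorem $Q=P/J$, with $(P,\mathfrak{p})$ regular and $J\subset\mathfrak{p}^{2}$. The kernel $I'$ of $P\to R'$ is contained in $\mathfrak{p}^{2}$. We may therefore identify $\gr P\to\gr R'$ with $S\to R$, so that $I$ is the ideal of initial forms of $I'$. Choose $f'\in I'$ with initial form $F$, and put $P_{1}=P/(f')$. Then $\gr P_{1}=A$.

By Lemma 4, the resolution (\ref{gres}) lifts to a minimal free resolution
\begin{equation}\label{fres}
0\to P_{1}^{s}\xrightarrow{\ \tr{\varphi'}\ }P_{1}^{s+n}\xrightarrow{\ \tr{\psi'}\ }P_{1}^{n+1}\xrightarrow{(g'_{0},\ldots,g'_{n})}P_{1}\to R'\to0 .
\end{equation}
We represent $\varphi'$, $\psi'$ and the $g'_{i}$ over $P$, with entries in $\mathfrak{p}$, $\mathfrak{p}^{b}$ and $\mathfrak{p}^{e}$ respectively. After correcting them by multiples of $f'$, their classes in degrees $1$, $b$ and $e$ are exactly $\Phi$, $\Psi$ and the $G_{i}$. We have $I'=(f',g'_{0},\ldots,g'_{n})$.

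Consider the $P$-linear surjection
$$\nu:I'\longrightarrow I'/J=hQ\longrightarrow hQ/h^{2}Q\simeq R' .$$
Let $\lambda_{i}\in k$ be the residue class of $\nu(g'_{i})$. We claim that the vector $\lambda=(\lambda_{i})$ is zero. Since (\ref{fres}) is a complex, there are relations
$$\sum_{i}\psi'_{ji}\,g'_{i}=\rho_{j}f'$$
in $P$. Comparing orders gives $\rho_{j}\in\mathfrak{p}^{b+e-d}\subset\mathfrak{p}^{b+1}$. Apply $\nu$ and take classes in degree $b$: this yields $\Psi\lambda=0$ in $R_{b}^{s+n}$. As $e>b$, we have $R_{b}=A_{b}$, so that $\Psi\lambda=0$ over $A$. By (\ref{gres}), there is then an $A$-linear map from the ideal $(G_{0},\ldots,G_{n})A$ to $A$ which sends $G_{i}$ to $\lambda_{i}$. This ideal has grade at least 2, so the map is multiplication by an element of $A$. Since $G_{i}$ has positive degree, $\lambda_{i}=0$, as claimed.

The map $\nu$ being surjective, $\nu(f')$ must be a unit. In other words, the image of $f'$ in $Q$ is a unit multiple of $h$. Thus $f'$ is a non-zero-divisor on $Q$ and $Q/f'Q=R'$, which means that $Q$ lifts the $P_{1}$-module $R'$ to $P$. But the first column of $\psi'$ has class $\Sigma+W_{0}$, and $\Phi(\Sigma+W_{0})=F^{r}\varepsilon$. Corollary 1, applied to the pair $(P,f')$ and to the resolution (\ref{fres}), shows that no such lifting exists.
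\end{pf}

\noindent\textit{Proof of Theorem 1}.$-$Let $I_{2}=(F^{2},G_{0},\ldots,G_{n})$. By Proposition 2 and Lemma 1, $T/I_{2}T$ is a lifting of $T/IT$ to $T_{2}$. The vanishing of $\operatorname{Tor}_{1}^{T_{2}}(T/I_{2}T,T_{1})$ says that $(I_{2}:F)=I$ at the origin, and hence in $S$, as these ideals are homogeneous. So $I/I_{2}$ is a free $R$-module with basis $F$, and the projection $I/I^{2}\to I/I_{2}$ gives (i).

By (\ref{gres}) and the Auslander--Buchsbaum formula, $R$ has depth $n-3$. Its embedding dimension is $n+1$, so its codepth is 4. The completion of $R$ has associated graded ring $R$, and (ii) follows from Proposition 3.

Assume finally that $k$ has characteristic zero, $n=4$ and $Y$ is smooth. Then $\operatorname{Proj}R$ is the scheme $Z$ of Lemma 3. Since $R$ has depth 1, $Z$ is not empty and $R$ is its homogeneous coordinate ring. It remains to see that the smooth curve $Z$ is connected. The cokernel of $k=R_{0}\to H^{0}(Z,\OO_{Z})$ is $H^{1}_{\m}(R)_{0}$. By local duality over $A$, whose canonical module is $A(d-5)$, and by (\ref{gres}), this space is dual to
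$$\operatorname{Ext}^{3}_{A}(R,A)_{d-5}=(\operatorname{Coker}\Phi\otimes A)_{e+b+d-4}.$$
The latter vanishes by Lemma 2 (ii), because $e+b+d-4\ge s$. Hence $H^{0}(Z,\OO_{Z})=k$.\hfill$\square$\par\bigskip

\noindent\textbf{Remark}.$-$Known results show that the numerical bounds in the two theorems cannot be lowered. A weakly liftable $T_{1}$-module has finite projective dimension, which is then at most $\dim T-1$. Modules of projective dimension at most 1 lift to $T$ by Lemma 1. So do cyclic modules of projective dimension 2, since a Hilbert--Burch complex lifts together with its matrix ([B-E1]). Thus weakly liftable modules lift when $\dim T\le2$, and weakly liftable cyclic modules lift when $\dim T\le3$.

Similarly, let $R=T/I$ have codepth at most 3, and let $\nu:I\to R$ be a $T$-linear map with $\nu(f)=1$ for some $f\in I$. Then $T/\ker\nu$ lifts $R$ to $T_{2}$. The projective dimension of $R$ over $T_{1}$ is therefore finite, hence at most 2. So $R$ lifts to $T$, and the lifting is an embedded deformation.

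The rings of Theorem 1 are not Cohen--Macaulay, and our construction does not decide the case of Cohen--Macaulay rings of codepth 4.

\heading{References}

\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}

[A-D-S] M. Auslander, S. Ding, \O. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra, 156, 273--317, 1993.

[A] L. Avramov, \emph{Homological asymptotics of modules over local rings}, Commutative algebra (Berkeley, 1987), MSRI Publ., 15, 33--62, 1989.

[B-G-P] B. Briggs, E. Grifo, J. Pollitz, \emph{The embedded deformation problem for monomial ideals}, arXiv:2506.10827.

[B] W. Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra, 39, 429--439, 1976.

[B-H] W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

[B-E1] D. Buchsbaum, D. Eisenbud, \emph{Lifting modules and a theorem on finite free resolutions}, Ring theory (Park City, 1971), Academic Press, 63--74, 1972.

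[B-E2] D. Buchsbaum, D. Eisenbud, \emph{Some structure theorems for finite free resolutions}, Advances in Math., 12, 84--139, 1974.

[B-E3] D. Buchsbaum, D. Eisenbud, \emph{What annihilates a module?}, J. Algebra, 47, 231--243, 1977.

[B-R] D. Buchsbaum, D. Rim, \emph{A generalized Koszul complex II}, Trans. Amer. Math. Soc., 111, 197--224, 1964.

[D] H. Dao, \emph{On liftable and weakly liftable modules}, arXiv:math/0701884.

[E-G-P-S] G. Ellingsrud, L. Gruson, C. Peskine, S. A. Str\o mme, \emph{On the normal bundle of curves on smooth projective surfaces}, Invent. Math., 80, 181--184, 1985.

[H] M. Hochster, \emph{An obstruction to lifting cyclic modules}, Pacific J. Math., 61, 457--463, 1975.

[I] S. Iyengar, \emph{Free summands of conormal modules and central elements in homotopy Lie algebras of local rings}, Proc. Amer. Math. Soc., 129, 1563--1572, 2001.

[J] D. Jorgensen, \emph{Existence of unliftable modules}, Proc. Amer. Math. Soc., 127, 1575--1582, 1999.

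[M-R-R] N. Mohan Kumar, A. P. Rao, G. V. Ravindra, \emph{On codimension two subvarieties in hypersurfaces}, arXiv:1005.3990.

[P-S] C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES, 42, 47--119, 1973.

\end{document}
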